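# The Brualdi–Quinn Massey conjecture holds for every $k$ and all large $\Delta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brualdi and Quinn Massey conjectured that a bipartite graph whose two sides have maximum degrees $k$ and $\Delta$ has strong chromatic index at most $k\Delta$. The bound was known for $k\le 3$, and it was recently proved in general up to a factor $1+o(1)$. We prove the exact bound for every $k$ and every $\Delta\ge 10^{30k^2}$. Thus, for each $k$, the conjecture holds for all but finitely many $\Delta$.

## 1. Introduction

Two distinct edges of a graph $G$ *conflict* if they share an endpoint or are joined by an edge. The *strong chromatic index* $\chi'_s(G)$ is the chromatic number of the resulting *conflict graph* on $E(G)$. A finite simple graph is *$(k,\Delta)$-bipartite* if it has a bipartition $(A,B)$ in which the vertices of $A$ have degree at most $k$ and those of $B$ have degree at most $\Delta$.

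**Conjecture** (Brualdi and Quinn Massey [3]). Every $(k,\Delta)$-bipartite graph $G$ satisfies $\chi'_s(G)\le k\Delta$.

The complete bipartite graph $K_{k,\Delta}$ attains this bound. By symmetry we may assume $k\le\Delta$.

### Previous results

Steger and Yu [15] proved the case $k=\Delta=3$, and Nakprasit [14] proved the case $k=2$. For $k=3$, Bensmail, Lagoutte and Valicov [2] obtained $4\Delta$, and Huang, Yu and Zhou [9] proved the conjectured bound $3\Delta$. The latter authors singled out $k=4$ as the next case and explained why their argument does not extend to it.

For general large degrees, Hao, Yang and Yu [7] proved the bound $1.676\,k\Delta$. Davey, Hurley, de Joannis de Verclos, Kang and Volec [4] improved the constant when the ratio of the degrees is fixed. The best general result is due to Luo, Yu and Zhou [12]. They proved the fractional version of the conjecture and showed that, for large $\Delta$,
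$$
\chi'_s(G)\le k\Delta+12\,k\,\Delta^{3/4}\sqrt{\ln\Delta}. \tag{1}
$$
The exact bound is also known for special classes, such as biregular graphs of density greater than $1/2$ (Lu and Feng [11]). To our knowledge, the conjecture was not known for any pair $(k,\Delta)$ with $4\le k\le\Delta$.

### New results

**Theorem 1.** Let $k\ge2$ and $\Delta\ge10^{30k^2}$. Every $(k,\Delta)$-bipartite graph $G$ satisfies
$$\chi'_s(G)\le k\Delta .$$

For large $\Delta$, this extends the theorem of [9] from $k=3$ to every $k$. It removes the error term in (1) whenever $k\le\sqrt{(\log_{10}\Delta)/30}$, and the resulting bound is best possible. It also gives $\chi'_s(G)\le k\Delta+C_k$ for *all* $\Delta$, where $C_k=k\cdot10^{30k^2}$ does not depend on $\Delta$. We have not optimized the threshold. We do not settle the range $4\le k\le\Delta<10^{30k^2}$, which includes the balanced case.

A $(k-1)$-degenerate graph is $k$-colorable, so Theorem 1 follows from the next statement by using $\Delta$ disjoint palettes of size $k$.

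**Theorem 2.** Under the hypotheses of Theorem 1, $E(G)$ can be partitioned into sets $E_1,\dots,E_\Delta$ such that each $E_i$ contains at most one edge at each vertex of $B$ and induces a $(k-1)$-degenerate subgraph of the conflict graph of $G$.

### Method

Splitting $E(G)$ into $\Delta$ classes, each with at most one edge at each vertex of $B$, is the scheme of [2, 3, 9, 15]. The column lemma of Luo, Yu and Zhou [12] says that a class is $k$-colorable if every vertex of $B$ takes the edge to its first neighbor in some order of $A$. We use this idea, together with their use of random orders.

Independent random orders will select some edges repeatedly and miss others. To obtain an exact partition, we give each vertex of $B$ a *set of options* for each class, in such a way that every combination of options is $k$-colorable. Each vertex can then match its own edges to the classes, independently of the other vertices.

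The options come from packing the kernels of sunflowers (Lemma 4). Decompositions into sunflowers were used together with the local lemma by Girão, Illingworth, Scott and Wood [6]. Our lemma differs in that it packs vertex–edge incidences rather than edges, and covers almost all of them at every vertex.

### Probabilistic tools

We use the following standard facts, in which $t>0$.

**(P1)** (McDiarmid [13].) Suppose that $X$ is a function of $N$ independent variables, and that changing one variable changes $X$ by at most $1$. Then $\Pr(X\ge\mathbb EX+t)$ and $\Pr(X\le\mathbb EX-t)$ are both at most $\exp(-2t^2/N)$.

**(P2)** (Hoeffding [8].) If $R$ is a uniformly random $n$-subset of a $\Delta$-set and $F$ is a fixed $r$-subset, then $\Pr(|F\cap R|\le rn/\Delta-t)\le\exp(-2t^2/r)$.

**(P3)** (Chernoff; see [10, Theorems 2.1 and 2.8].) If $X$ is a sum of independent indicators, then $\Pr(X\ge\mathbb EX+t)\le\exp\big(-t^2/(2\mathbb EX+2t/3)\big)$.

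**(P4)** Let $Y_1,\dots,Y_s\in[0,b]$ be functions of independent variables, where each variable affects at most $k$ of the $Y_j$. Then $Y=\sum_j Y_j$ satisfies $\Pr(Y\le\mathbb EY-t)\le\exp\big(-2t^2/(ksb^2)\big)$.

Indeed, Finner's generalized Hölder inequality [5] and Hoeffding's lemma give
$$
\mathbb E\exp\big(\lambda(\mathbb EY-Y)\big)\le\prod_j\Big(\mathbb E\exp\big(k\lambda(\mathbb EY_j-Y_j)\big)\Big)^{1/k}\le\exp(k\lambda^2sb^2/8).
$$
Now apply Markov's inequality with $\lambda=4t/(ksb^2)$.

**(P5)** (Harris's inequality; see [1].) Events that are increasing functions of the same independent real variables are positively correlated.

**(P6)** (Lovász Local Lemma; see [1].) Consider finitely many events, each of probability at most $q$ and each determined by a subset of a family of independent variables. Suppose each event shares variables with at most $d$ events, itself included. If $3qd\le1$, then with positive probability none of the events occurs.

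## 2. Orderly selections

Delete the isolated vertices of $A$, and add pendant vertices to $A$ until every vertex of $B$ has degree exactly $\Delta$. This does not change the conflicts among the original edges, so it suffices to treat the new graph.

We view this graph as a hypergraph $H$ on the vertex set $V=B$, with one edge $N(a)$ for each $a\in A$. Edges coming from different vertices of $A$ are regarded as distinct, even if they are equal as sets. From now on, "vertex" and "edge" refer to $H$. Every edge has at most $k$ vertices, and the set $E(v)$ of edges containing a vertex $v$ has size exactly $\Delta$.

The edges of the bipartite graph correspond to the *incidences* $(v,e)$ with $v\in e$. Two distinct incidences $(v,e)$ and $(u,f)$ conflict if and only if $u\in e$ or $v\in f$.

A *selection* $\sigma$ assigns to every vertex $v$ an edge $\sigma(v)\in E(v)$. Call $\sigma$ *orderly* if there is a linear order $<$ on $V$ such that
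$$
v<u\ \text{ and }\ u\in\sigma(v)\quad\Longrightarrow\quad v\in\sigma(u). \tag{2}
$$

**Lemma 3.** If $\sigma$ is orderly, then the incidences $(v,\sigma(v))$, $v\in V$, induce a $(k-1)$-degenerate subgraph of the conflict graph.

*Proof.* Suppose that $v<u$ and that $(v,\sigma(v))$ conflicts with $(u,\sigma(u))$. By (2), $v\in\sigma(u)\setminus\{u\}$. So each selected incidence conflicts with at most $k-1$ earlier ones. ∎

To prove Theorem 2, it is therefore enough to find orderly selections $\sigma_1,\dots,\sigma_\Delta$ such that, for every $v$, the map $i\mapsto\sigma_i(v)$ is a bijection from $[\Delta]=\{1,\dots,\Delta\}$ to $E(v)$.

## 3. Packing the kernels of sunflowers

A *box* is a pair $(K,F)$, where $K$ is a nonempty set of vertices and $F$ is a nonempty set of edges, each containing $K$. We call $K$ the *kernel* and the sets $f\setminus K$, $f\in F$, the *petals*. The box *covers* the incidences in $K\times F$.

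An *$r$-sunflower* is a box with $|F|=r$ whose petals are pairwise disjoint. Empty petals are allowed. A *packing* is a family of boxes that covers each incidence at most once. An edge may belong to several boxes of a packing, provided that their kernels are disjoint.

**Lemma 4.** For every positive integer $r$, there is a packing of $r$-sunflowers in $H$ that leaves at most $3kr\Delta^{1-1/(2k)}$ incidences uncovered at each vertex.

*Proof.* Put $Q=\Delta^{1/(2k)}$ and $h_j=\Delta/Q^{2j-1}$ for $j\ge1$. Then
$$
h_{j+l}=\frac{h_jh_l}{Q\Delta},\qquad\text{and}\qquad h_j\ge Q\ \text{ for } j\le k.
$$
Consider the packings in which every box $(K,F)$ satisfies $|F|\ge h_{|K|}$. The empty packing is one of them. Choose one for which $(n_k,n_{k-1},\dots,n_1)$ is lexicographically largest, where $n_j$ is the number of boxes with kernel of size $j$.

Each vertex $v$ has fewer than $h_1=\Delta/Q$ uncovered incidences, since otherwise we could add a box with kernel $\{v\}$.

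*Claim.* If $(K,F)$ is in the packing and $u\notin K$, then $u$ lies in at most $2|F|/Q$ edges of $F$.

Let $j=|K|$. First consider the edges $f\in F\cap E(u)$ for which $(u,f)$ is uncovered. There are fewer than $h_{j+1}=h_j/Q^2$ of them. Otherwise we could replace $(K,F)$ by the box with these edges and kernel $K\cup\{u\}$, which would be a lexicographic improvement.

Next let $(K',F')$ be a box of the packing with $u\in K'$ and $F\cap F'\ne\emptyset$, and let $l=|K'|$. The two boxes share an edge, so $K\cap K'=\emptyset$. If $|F\cap F'|\ge h_{j+l}$, then replacing both boxes by $(K\cup K',F\cap F')$ would again be an improvement. Hence
$$
|F\cap F'|<h_{j+l}=\frac{h_jh_l}{Q\Delta}\le\frac{h_j}{Q}\cdot\frac{|F'|}{\Delta}.
$$
The sets $F'$ of the boxes with $u\in K'$ are disjoint subsets of $E(u)$, so their sizes sum to at most $\Delta$. Therefore $|F\cap E(u)|\le h_j/Q^2+h_j/Q\le2|F|/Q$. This proves the claim.

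Now take each box $(K,F)$ of the packing, and repeatedly remove from $F$ the edges of an $r$-sunflower with kernel $K$, for as long as possible. Let $F_0$ be the set of edges left over. A maximal subfamily of $F_0$ with pairwise disjoint petals has at most $r-1$ members, and every other edge of $F_0$ meets one of their petals. By the claim and the inequality $|F|\ge Q$,
$$
|F_0|\le(r-1)\Big(1+(k-1)\frac{2|F|}{Q}\Big)\le\frac{2kr|F|}{Q}.
$$
The removed sunflowers form a packing. Summing over the boxes whose kernel contains a given vertex, we see that at most $\Delta/Q+2kr\Delta/Q\le3kr\Delta/Q$ incidences at that vertex are uncovered. ∎

## 4. The random construction

### Parameters

Put
$$
p=\Delta^{-1/(30k)},\qquad \varepsilon=p^3,\qquad r=\lceil p^{-11}\rceil,\qquad m=\Delta/r,\qquad \eta=\exp(-p^{-2}).
$$
Since $\Delta\ge10^{30k^2}$ and $k\ge2$, we have
$$
p\le10^{-k}\le\frac1{50k}\le\frac1{100},\qquad \Delta\ge p^{-60},\qquad \eta\le\Delta^{-10}. \tag{3}
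$$
For the last inequality, $1/p\ge50k$ and $1/p\ge6\ln(1/p)$ give $p^{-2}\ge300k\ln(1/p)=10\ln\Delta$.

Fix a packing $\mathcal S$ of $r$-sunflowers as in Lemma 4. At each vertex it leaves at most $3krp^{15}\Delta\le6kp^4\Delta\le\varepsilon\Delta$ incidences uncovered. Let $\mathcal S(v)$ be the set of its sunflowers whose kernel contains $v$. Their edge sets are disjoint subsets of $E(v)$, so
$$
(1-\varepsilon)m\le|\mathcal S(v)|\le m. \tag{4}
$$

For each vertex $v$, let
$$
T(v)=\{u\in V:\ |E(u)\cap E(v)|\ge 3\Delta/4\}.
$$
Then $v\in T(v)$. Since $\sum_u|E(u)\cap E(v)|\le k\Delta$, we have $|T(v)|\le4k/3$. Since $H$ is $\Delta$-regular,
$$
|E(u)\setminus E(v)|>\Delta/4\qquad\text{for all }u\notin T(v). \tag{5}
$$
A sunflower in $\mathcal S(v)\setminus\mathcal S(u)$ has at most one edge containing $u$. So for $u\in T(v)$, counting the edges of $E(u)\cap E(v)$ gives $3\Delta/4\le r|\mathcal S(u)\cap\mathcal S(v)|+m+\varepsilon\Delta$. Hence
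$$
|\mathcal S(u)\cap\mathcal S(v)|\ge\Big(\frac34-\frac1r-\varepsilon\Big)m\ge\frac m2+1\qquad\text{for all }u\in T(v). \tag{6}
$$

### Random choices

We call the elements of $[\Delta]$ *rounds*. Make the following choices independently.

- Every edge receives a uniform *label* in $[\Delta]$ and a uniform *priority* in $[0,1]$.
- In every round $i$, every sunflower $S\in\mathcal S$ receives a uniform *time* $\tau_i(S)\in[0,1]$, and every vertex tosses a fair coin.

Almost surely all priorities and times are distinct, and we assume this throughout.

Let $Z_i$ be the union of the edges with label $i$. For $v\in Z_i$, let $g_i(v)$ be the edge of least priority among the edges of $E(v)$ with label $i$. We will set $\sigma_i(v)=g_i(v)$. The rounds and edges that remain at $v$ are
$$
I_v=\{i\in[\Delta]:v\notin Z_i\},\qquad R_v=E(v)\setminus\{g_i(v):i\in[\Delta]\setminus I_v\}.
$$
The edges $g_i(v)$ have different labels, so $|I_v|=|R_v|$.

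Let $S_i(v)$ be the earliest member of $\mathcal S(v)$ in round $i$, and let $K_i(v)$ be its kernel. Call $v$ a *leader* in round $i$ if its coin shows heads and, for every $u\in T(v)\setminus\{v\}$, the coin of $u$ shows tails and $v\in K_i(u)$.

For $i\in I_v$, an edge $e\in R_v$ is an *option* for $v$ in round $i$ if it is of at least one of the following two kinds.

- *Ordinary option:* $e$ is an edge of $S_i(v)$, and $e\setminus K_i(v)\subseteq Z_i$.
- *Special option:* $v$ is a leader in round $i$, and $e\setminus T(v)\subseteq Z_i$.

**Lemma 5.** Fix a round $i$. Let $\sigma(v)=g_i(v)$ for $v\in Z_i$, and let $\sigma(v)$ be any option for $v$ in round $i$ for $v\notin Z_i$. Then $\sigma$ is orderly.

*Proof.* Call a vertex $v\notin Z_i$ *ordinary* if $\sigma(v)$ is an ordinary option, and *special* otherwise. Order $V$ as follows, breaking ties arbitrarily:

1. first the vertices of $Z_i$, by increasing priority of $g_i(v)$;
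2. then the special vertices;
3. then the ordinary vertices, by increasing $\tau_i(S_i(v))$.

Let $v<u$ and $u\in\sigma(v)$. We must show that $v\in\sigma(u)$.

Suppose first that $v\in Z_i$. Then $u\in g_i(v)$, so $u\in Z_i$ and the priority of $g_i(u)$ is at most that of $g_i(v)$. Since $v<u$, the two priorities are equal. Thus $\sigma(u)=\sigma(v)$, and this edge contains $v$.

In the remaining cases $u\notin Z_i$, because $u$ comes after $v$.

If $v$ is special, then $v$ is a leader and $u\in T(v)\setminus\{v\}$. So $v\in K_i(u)$, and the coin of $u$ shows tails. Thus $u$ is not a leader, so it is ordinary, and $v\in K_i(u)\subseteq\sigma(u)$.

If $v$ is ordinary, then so is $u$, and $u\in K_i(v)$. Hence $S_i(v)\in\mathcal S(u)$, which gives $\tau_i(S_i(u))\le\tau_i(S_i(v))$. Since $v<u$, we get $S_i(u)=S_i(v)$. Again $v\in K_i(u)\subseteq\sigma(u)$. ∎

## 5. Matching rounds to edges

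Let $\Gamma_v$ be the bipartite graph with sides $I_v$ and $R_v$ in which $i$ is adjacent to $e$ when $e$ is an option for $v$ in round $i$. The ordinary options will give an approximate fractional perfect matching of $\Gamma_v$. The special options will allow us to deduce an exact perfect matching, by the following criterion.

**Lemma 6.** Let $\Gamma$ be a bipartite graph with sides $I$ and $R$ of equal size. Suppose there are weights $z_{i,f}\ge0$, for $i\in I$ and $f\in R$, that vanish on nonadjacent pairs and satisfy
$$
\sum_{f\in R}z_{i,f}=1\quad\text{for all } i\in I,\qquad\qquad \sum_{i\in I:\ i\not\sim e}z_{i,f}\le1\quad\text{for all }e,f\in R.
$$
Then $\Gamma$ has a perfect matching.

*Proof.* Let $J\subseteq I$ have neighborhood $X$. If $X=R$, then $|J|\le|X|$. Otherwise choose $e\in R\setminus X$. No member of $J$ is adjacent to $e$, so
$$|J|=\sum_{f\in X}\sum_{i\in J}z_{i,f}\le|X|.$$
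Hall's theorem now applies. ∎

**Lemma 7.** For each vertex $v$, the probability that $\Gamma_v$ has no perfect matching is at most $4\Delta^{-8}$.

*Proof.* Write $I=I_v$, $R=R_v$, $T=T(v)$, $n=|I|=|R|$ and $\beta=n/\Delta$. We expose the random choices in three stages. In each stage, probabilities are conditional on a fixed outcome of the earlier stages that satisfies the inequalities required there.

**Stage 1: labels and priorities of the edges in $E(v)$.** These determine $I$ and $R$. For $S=(K,F)\in\mathcal S(v)$ and $f\in F$, write $P_f=f\setminus K$. This is unambiguous, because $f$ belongs to only one member of $\mathcal S(v)$. Put
$$
F_S=\{f\in F\cap R:\ P_f\cap T=\emptyset\},\qquad F^*=\bigcup_{S\in\mathcal S(v)}F_S .
$$
We will ensure that
$$
\beta\ge\tfrac14,\qquad\text{and}\qquad |F_S|\ge(1-\varepsilon)\beta r\quad\text{for all }S\in\mathcal S(v). \tag{7}
$$

The number $n$ counts the labels missing from $E(v)$, so $\mathbb En=\Delta(1-1/\Delta)^\Delta\ge\Delta/3$. By (P1),
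$$\Pr(\beta<1/4)\le\exp(-\Delta/72)\le\eta.$$
The labels and priorities are identically distributed and independent across edges. So, given $n$, the set $R$ is a uniformly random $n$-subset of $E(v)$. By (P2), each $S=(K,F)\in\mathcal S(v)$ satisfies
$$
\Pr\big(|F\cap R|\le\beta r-\varepsilon r/8\big)\le\exp(-\varepsilon^2r/32)\le\exp(-p^{-5}/32)\le\eta .
$$
The petals of $S$ are disjoint, so at most $|T|\le\varepsilon r/8$ of them meet $T$. If none of the events just estimated occurs, then $|F_S|\ge\beta r-\varepsilon r/4\ge(1-\varepsilon)\beta r$, and (7) holds.

**Stage 2: labels of the other edges.** For $i\in I$, no edge of $E(v)$ has label $i$, and every other edge has label $i$ independently with probability $1/\Delta$. For $X\subseteq V\setminus T$, let $\pi(X)=\Pr(X\subseteq Z_i)$. This number is the same for all $i\in I$.

By (5), $\pi(\{u\})\ge1-\exp(-1/4)>1/5$ for $u\notin T$. Together with (P5), this gives, for $X,Y\subseteq V\setminus T$,
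$$
\pi(X\cup Y)\ge\pi(X)\pi(Y),\qquad\text{and}\qquad \pi(X)\ge5^{-k}\ge p\ \text{ if }|X|\le k. \tag{8}
$$
For $f\in F^*$, put $\pi_f=\pi(P_f)\ge p$. For $f\in F^*$, $e\in R$, $i\in I$ and $S\in\mathcal S(v)$, define
$$
\begin{aligned}
N_f&=|\{j\in I:\ P_f\subseteq Z_j\}|,\\
N_{e,f}&=|\{j\in I:\ P_f\cup(e\setminus T)\subseteq Z_j\}|,\\
W_{i,S}&=\sum_{f'\in F_S}\frac{\mathbf 1[P_{f'}\subseteq Z_i]}{\pi_{f'}}.
\end{aligned}
$$
We require that, for all these indices,
$$
N_f\le(1+\varepsilon)\pi_fn,\qquad N_{e,f}\ge\tfrac12p\,\pi_fn,\qquad W_{i,S}\ge(1-\varepsilon)|F_S|. \tag{9}
$$

We have $\mathbb EN_f=\pi_fn$, and $\mathbb EN_{e,f}\ge p\,\pi_fn$ by (8). Each of these two counts depends only on the labels of the at most $2k\Delta$ edges meeting $e\cup f$. Changing one label can shrink one set $Z_j$ and enlarge one other, so it changes either count by at most $1$. A failure of either of the first two inequalities in (9) requires a deviation from the mean of at least $\varepsilon\pi_fn\ge\varepsilon p\Delta/4$. By (P1), each such failure has probability at most
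$$\exp\big(-\varepsilon^2p^2\Delta/(16k)\big)\le\eta.$$

The sum $W_{i,S}$ has mean $|F_S|$, which is at least $r/5$ by (7). Its terms lie in $[0,1/p]$. An edge meets at most $k$ of the disjoint petals of $S$, so each label affects at most $k$ terms. By (P4), the third inequality in (9) fails with probability at most
$$
\exp\big(-2\varepsilon^2p^2|F_S|/k\big)\le\exp\big(-2p^{-3}/(5k)\big)\le\eta .
$$

**Stage 3: times and coins.** We first show that, for every round $i$ and every $S\in\mathcal S(v)$,
$$
\Pr\big(S_i(v)=S\big)\le\frac1{(1-\varepsilon)m},\qquad
\Pr\big(S_i(v)=S\text{ and $v$ is a leader in round $i$}\big)\ge\frac pm. \tag{10}
$$
The first inequality follows from (4).

For the second, let $t=|T|$ and $\mathcal U=\bigcup_{u\in T}\mathcal S(u)$. Let $D$ be the event that $S$ is the earliest member of $\mathcal U$ in round $i$. Then $\Pr(D)\ge1/(tm)$. For $u\in T\setminus\{v\}$, let $D_u$ be the event that the earliest member of $\mathcal S(u)\setminus\{S\}$ belongs to $\mathcal S(v)$. By (4) and (6), $\Pr(D_u)\ge1/2$.

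Every $D_u$ is increasing in the variables $-\tau_i(S')$ for $S'\in\mathcal S(v)$ and $\tau_i(S')$ for $S'\notin\mathcal S(v)$. By (P5), all the $D_u$ hold with probability at least $2^{-(t-1)}$. Their intersection depends only on the relative order of $\mathcal U\setminus\{S\}$, which is independent of $D$.

If $D$ and all the $D_u$ hold, then $S_i(v)=S$ and $v\in K_i(u)$ for every $u\in T$. The coins then make $v$ a leader with probability $2^{-t}$. So the second probability in (10) is at least $2/(t4^tm)$. Since $t\le4k/3$ and $4^{4/3}<20/3$,
$$
\frac{t4^t}{2}\le\frac{2k}{3}\Big(\frac{20}{3}\Big)^k\le10^k\le\frac1p .
$$
This proves (10).

Now let $e\in R$, $S\in\mathcal S(v)$ and $f\in F_S$. Let $X_{e,f}$ be the number of rounds $i\in I$ such that

- $S_i(v)=S$,
- $P_f\subseteq Z_i$, and
- $e$ is not an option for $v$ in round $i$.

Different rounds use different times and coins, so $X_{e,f}$ is a sum of independent indicators. Only the rounds counted by $N_f$ can contribute. In those that are also counted by $N_{e,f}$, the edge $e$ is a special option whenever $v$ is a leader.

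Put $\mu_f=\pi_fn/m=\pi_f\beta r$, and note that $\mu_f\ge pr/4$. By (9) and (10),
$$
\mathbb EX_{e,f}\le\frac{N_f}{(1-\varepsilon)m}-\frac{pN_{e,f}}{m}
\le\Big(\frac{1+\varepsilon}{1-\varepsilon}-\frac{p^2}{2}\Big)\mu_f\le(1-3\varepsilon)\mu_f .
$$
The last step uses $(1+\varepsilon)/(1-\varepsilon)\le1+3\varepsilon$ and $p^2/2\ge50\varepsilon$. We require that
$$
X_{e,f}\le(1-2\varepsilon)\mu_f\qquad\text{for all }e\in R,\ f\in F^*. \tag{11}
$$
By (P3) with deviation $\varepsilon\mu_f$, each of these inequalities fails with probability at most
$$\exp(-\varepsilon^2\mu_f/3)\le\exp(-p^{-4}/12)\le\eta.$$

**Conclusion.** The three stages exclude at most $(1+\Delta)+(\Delta+2\Delta^2)+\Delta^2\le4\Delta^2$ events, each of conditional probability at most $\eta$. By (3), the inequalities (7), (9) and (11) all hold with probability at least $1-4\Delta^{-8}$. Suppose that they do.

For $i\in I$, write $S=S_i(v)$ and define
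$$
z_{i,f}=\begin{cases}\dfrac1{\pi_fW_{i,S}}&\text{if }f\in F_S\text{ and }P_f\subseteq Z_i,\\[2mm]0&\text{for all other }f\in R.\end{cases}
$$
These weights are supported on ordinary options, and $\sum_fz_{i,f}=1$ by the definition of $W_{i,S}$.

By (7) and (9), $W_{i,S}\ge(1-\varepsilon)^2\beta r$. So every nonzero weight $z_{i,f}$ is at most $1/((1-\varepsilon)^2\mu_f)$. For $e\in R$ and $f\in F^*$, inequality (11) now gives
$$
\sum_{i\in I:\ i\not\sim e}z_{i,f}\le\frac{X_{e,f}}{(1-\varepsilon)^2\mu_f}\le\frac{1-2\varepsilon}{(1-\varepsilon)^2}\le1 .
$$
For $f\in R\setminus F^*$ this sum is $0$. By Lemma 6, $\Gamma_v$ has a perfect matching. ∎

## 6. Proof of Theorems 1 and 2

Let $\mathcal B_v$ be the event that $\Gamma_v$ has no perfect matching. Let $N[v]$ be the union of the edges in $E(v)$, so that $|N[v]|\le k\Delta$ and $T(v)\subseteq N[v]$. The graph $\Gamma_v$ is determined by

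- the labels and priorities of the edges meeting $N[v]$,
- the times of the sunflowers whose kernel meets $T(v)$, and
- the coins of the vertices in $T(v)$.

Every kernel and every vertex is contained in an edge. So if $\mathcal B_v$ and $\mathcal B_w$ share a variable, then some edge meets both $N[v]$ and $N[w]$. In that case there are vertices $x\in N[v]$ and $y\in N[x]$ with $w\in N[y]$. For a given $v$ there are at most $(k\Delta)^3$ such vertices $w$.

Since $3\cdot4\Delta^{-8}\cdot(k\Delta)^3\le1$, Lemma 7 and (P6) give an outcome in which every $\Gamma_v$ has a perfect matching. Fix one such matching for each $v$.

Define $\sigma_i(v)=g_i(v)$ if $v\in Z_i$. Otherwise, let $\sigma_i(v)$ be the edge matched to $i$ in $\Gamma_v$. For each $v$, the map $i\mapsto\sigma_i(v)$ is a bijection from $[\Delta]$ to $E(v)$. Hence the sets
$$
E_i=\{(v,\sigma_i(v)):v\in V\},\qquad i\in[\Delta],
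$$
partition the incidences of $H$, and each contains exactly one incidence at each vertex.

By Lemma 5, every $\sigma_i$ is orderly. By Lemma 3, every $E_i$ induces a $(k-1)$-degenerate subgraph of the conflict graph. Discarding the pendant edges added in Section 2 proves Theorem 2. Coloring each $E_i$ with its own $k$ colors proves Theorem 1. ∎
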